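\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}}

\begin{document}

\title[Compressible Euler equations with nonlocal interactions]{A short proof of global existence for the one-dimensional compressible Euler equations with nonlocal interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carrillo, Chen, Yuan, and Zatorska obtained global finite-energy entropy solutions of the one-dimensional Euler equations with damping, alignment, Newtonian repulsion, and quadratic confinement. We give a short proof of their existence theorem, for general pressure laws and for all polytropic gases. It rests on a formula that writes every weak entropy as an average of its generating function. The formula gives the uniform estimates, the entropy inequalities, and an elementary reduction of the Young measures, so that no compactness framework for gas dynamics is quoted. The same argument shows that the Navier--Stokes approximations converge to a finite-energy weak solution.
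\end{abstract}

\keywords{Euler equations, nonlocal interactions, finite energy, entropy kernel, telegraph process, compensated compactness, vanishing viscosity}
\subjclass[2020]{35Q31, 35L65, 35B25, 76N10}
\maketitle

\section{Introduction}

A large group of individuals that repel each other at short range, attract each other at long range, and align their velocities can be modeled by the compressible Euler equations (CEEs)
\begin{equation}\label{euler}
\begin{cases}
\rho_t+m_x=0,\\
m_t+\big(\frac{m^2}{\rho}+P(\rho)\big)_x=\rho F,
\end{cases}
\qquad F=\lambda u-W'*\rho+\varpi*m-u\,\varpi*\rho ,
\end{equation}
for $t>0$ and $x\in\R$. Here $\rho\ge0$ is the density and $m=\rho u$ is the momentum. We write $U=(\rho,m)$ and set $u=0$ on the vacuum. The potential is $W(x)=-|x|+\frac{x^2}{2}$. The alignment weight $\varpi\in L^\infty(\R)$ is even and nonnegative, and $\lambda\le0$ is the damping coefficient.

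\subsection*{The equation of state}
The pressure either is polytropic,
\begin{equation}\label{poly}
P(\rho)=\kappa\rho^\gamma,\qquad \kappa>0,\quad \gamma\in(1,\infty),
\end{equation}
in which case we put $\gamma_1=\gamma_2=\gamma$, or satisfies the following hypotheses $(\mathcal H)$, with $\kappa_1,\kappa_2>0$ and $1<\gamma_2\le\gamma_1<3$:
\begin{itemize}
\item[$(\mathcal H.1)$] $P\in C^1([0,\infty))\cap C^3((0,\infty))$, and $P'>0$, $2P'+\rho P''>0$ for $\rho>0$.
\item[$(\mathcal H.2)$] $P=\kappa_1\rho^{\gamma_1}(1+\mathcal P_1)$, where $\rho^j\mathcal P_1^{(j)}\to0$ as $\rho\to0$ for $0\le j\le3$.
\item[$(\mathcal H.3)$] $P=\kappa_2\rho^{\gamma_2}(1+\mathcal P_2)$, where $\rho^j\mathcal P_2^{(j)}\to0$ as $\rho\to\infty$ for $0\le j\le3$.
\end{itemize}
These follow from the hypotheses of \cite{CCYZ}, which ask for four derivatives and for power rates.

\subsection*{Initial data}
Define
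\[
e(\rho)=\int_0^\rho\frac{P(s)}{s^2}\dd s,\qquad \eta^*=\frac{m^2}{2\rho}+\rho e(\rho),\qquad
\cE[U]=\int_\R\Big(\eta^*+\frac12\rho\,W*\rho\Big)\dd x .
\]
We prescribe $U|_{t=0}=U_0=(\rho_0,m_0)$, where $\rho_0\ge0$, $m_0=0$ on $\{\rho_0=0\}$, and
\begin{equation}\label{data}
M:=\int_\R\rho_0\dd x<\infty,\qquad \int_\R x^2\rho_0\dd x<\infty,\qquad \cE_0:=\cE[U_0]<\infty .
\end{equation}
The case $M=0$ is trivial, so we take $M>0$.

\subsection*{Main objectives of the paper}
Our aim is a simple proof of the existence theorem of Carrillo--Chen--Yuan--Zatorska \cite[Theorem 2.2]{CCYZ}. Their proof passes through a free boundary problem for the compressible Navier--Stokes equations (CNSEs). It needs specially prepared data, trace estimates, the expansion of the fluid domain, and an entropy obtained from a Goursat problem. It ends by quoting the compactness frameworks of \cite{CP10} and \cite{CHLWW}.

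We start instead from the observation that genuine nonlinearity makes the entropy equation the equation of a random motion with speeds $\pm1$. Weak entropies are therefore averages. Their bounds and their convexity can be read off for a general pressure as easily as for \eqref{poly}. This allows us to use a semilinear heat equation, with truncated data, as the approximation. It also allows us to reduce the Young measures by integrating along characteristics, with no expansion of the entropy kernel and no fractional derivatives. Beyond textbook analysis and the classical polytropic kernel, we quote only a div--curl lemma \cite{CDM} and the parabolic strong maximum principle \cite{AS}.

\subsection*{The state of the art}
For polytropic gases without forces, bounded entropy solutions were constructed by DiPerna \cite{DiP}, Ding--Chen--Luo \cite{DCL}, Lions--Perthame--Tadmor \cite{LPT}, and Lions--Perthame--Souganidis \cite{LPS}. Chen--LeFloch \cite{CL} treated general pressure laws. The finite-energy theory is due to LeFloch--Westdickenberg \cite{LW} and Chen--Perepelitsa \cite{CP10,CP15}. It was carried over to general pressures by Schrecker--Schulz \cite{SS} and Chen--Huang--Li--Wang--Wang \cite{CHLWW}, through an analysis of the fractional derivatives of the kernel. Later applications include stochastic forcing \cite{CHW} and Riesz interactions \cite{CCCY}.

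Several of our steps come from earlier work. The random motion is the telegraph process of Goldstein and Kac \cite{Kac}, whose link with the Euler--Poisson--Darboux equation is known in probability; see \cite{GO}. Invariant regions are due to \cite{CCS}, and cutting off a force to preserve one is done in \cite{BV,CHW}. The mass multiplier for the density appears in \cite{LW,CP10}, the odd entropy for the velocity in \cite{LPT}, and the effective velocity in \cite{Kan,BD}. In the reduction, the three-entropy identity and the strategy built on it are those of \cite{LPS,CL,LW}, and the monotonicity for $\gamma\ge3$ is that of \cite{LPT,CP10}. The lemma of \cite{CDM} was used for the same purpose in \cite{SS,CHLWW}. What we add is the use of the averaging formula for a general pressure, the estimates of Lemma \ref{front}, and the shortcuts they permit.

\medskip
The theorems are stated in \S\ref{s2}, and the averaging formula is proved in \S\ref{s3}. The approximate solutions are estimated in \S\ref{s4}. We reduce the Young measures in \S\ref{s5} and pass to the limit in \S\ref{s6}. The existence theorem does not use \S\ref{sNS}.

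\section{Definitions and Main Theorems}\label{s2}

\subsection{Entropy pairs for CEEs}
Let $\mathbf f(U)=(m,\frac{m^2}{\rho}+P)$. An entropy pair is a solution of $\nabla q=\nabla\eta\,\nabla\mathbf f$. The weak entropy pair generated by $\psi$ is
\[
\eta^\psi=\int_\R\chi(\rho,u,s)\psi(s)\dd s,\qquad q^\psi=\int_\R\sigma(\rho,u,s)\psi(s)\dd s .
\]
The kernels are defined by requiring, for $\psi\in C_c^\infty(\R)$ and in the variables $(\rho,u)$, that
\begin{equation}\label{wave}
\eta^\psi_{\rho\rho}=\frac{P'}{\rho^2}\eta^\psi_{uu},\qquad (\eta^\psi,\eta^\psi_\rho,q^\psi)|_{\rho=0}=(0,\psi,0).
\end{equation}
Put
\[
k(\rho)=\int_0^\rho\frac{\sqrt{P'(s)}}{s}\dd s,\qquad \beta=\frac{\gamma_1+1}{2(\gamma_1-1)} .
\]
For \eqref{poly}, with $\theta=\frac{\gamma-1}{2}$, the kernels are given by the classical formulas \cite{LPT}
\begin{equation}\label{kernel}
\chi=C_{\kappa,\gamma}\,[k^2-(s-u)^2]_+^{\beta-1},\qquad \sigma=(\theta s+(1-\theta)u)\chi .
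\end{equation}

\subsection{Existence of solutions of CEEs}

\begin{definition}\label{sol}
A pair $U=(\rho,m)$ with $\rho\in L^\infty(\R_+;L^1_+(\R))$ and $m/\sqrt\rho\in L^\infty(\R_+;L^2(\R))$ is a finite-energy entropy solution with data $U_0$ if:
\begin{enumerate}
\item[\rm(i)] $\int\rho(t,x)\dd x=M$ for a.e. $t$, and $m=m/\sqrt\rho=0$ a.e. on the vacuum.
\item[\rm(ii)] $\cE[U(t)]\le\cE_0$ for a.e. $t$.
\item[\rm(iii)] For every $\phi\in C_c^1([0,\infty)\times\R)$,
\[
\iint\big(U\phi_t+\mathbf f(U)\phi_x+(0,\rho F)\phi\big)\dd x\dd t+\int U_0\,\phi(0,x)\dd x=0 .
\]
\item[\rm(iv)] For every convex $\psi$ of subquadratic growth, $\eta^\psi_t+q^\psi_x-\eta^\psi_m\,\rho F\le0$ in $\mathcal D'(\R_+\times\R)$.
\end{enumerate}
\end{definition}

This is \cite[Definition 2.1]{CCYZ}, after removing a misprinted factor $\rho$ from the alignment term in (iv). The sign $\lambda\le0$ is necessary for (ii), since $\int m\dd x=e^{\lambda t}\int m_0\dd x$.

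\begin{theorem}[Existence]\label{main}
Let $P$ satisfy $(\mathcal H)$ or \eqref{poly}, and let $U_0$ satisfy \eqref{data}. Then \eqref{euler} has a global finite-energy entropy solution with data $U_0$. Moreover, {\rm(iv)} holds for every convex $\psi$ with $|\psi(s)|\le C(1+s^2)$.
\end{theorem}

\subsection{The inviscid limit for CNSEs}
The approximation used in \cite{CCYZ} is
\begin{equation}\label{NS}
\begin{cases}
\rho_t+(\rho u)_x=0,\quad (\rho u)_t+(\rho u^2+P-\ve\rho^\alpha u_x)_x=\rho F &\text{for } b^-(t)<x<b^+(t),\\
P=\ve\rho^\alpha u_x,\quad \frac{\rm d}{{\rm d}t}b^\pm=u &\text{at } x=b^\pm(t),
\end{cases}
\end{equation}
with $b^\pm(0)=\pm b_\ve$. Solutions are extended by zero. A solution is called strong if $\rho>0$ up to the boundary and, in the mass coordinate and on bounded time intervals, $\rho\in H^1_tH^1$ and $u\in H^1_tL^2\cap L^2_tH^2$.

\begin{theorem}[Inviscid limit]\label{limit}
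Let $P$ and $U_0$ be as in Theorem \ref{main}, and let $\frac23\le\alpha\le1$ and $b_\ve\ge1$. Let $U^\ve$ be global strong solutions of \eqref{NS} whose data have mass $M$ and satisfy
\begin{gather*}
U_0^\ve\to U_0\ \text{ in }L^1_{\rm loc},\qquad \cE[U_0^\ve]\to\cE_0,\qquad \rho_0^\ve(b_\ve)=\rho_0^\ve(-b_\ve),\\
b_\ve\,\rho_0^\ve(b_\ve)^{\gamma_1}+\int_{-b_\ve}^{b_\ve}\Big(x^2\rho_0^\ve+\ve^2(\rho_0^\ve)^{2\alpha-3}|\rho^\ve_{0x}|^2\Big)\dd x\le C_0 .
\end{gather*}
Then, as $\ve\to0$, a subsequence converges a.e. and in $L^{q_1}_{\rm loc}\times L^{q_2}_{\rm loc}$ for $1\le q_1<\gamma_2+1$ and $1\le q_2<\frac{3(\gamma_2+1)}{\gamma_2+3}$. The limit satisfies {\rm(i)--(iii)} of Definition \ref{sol}.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 2.2]{CCYZ} in full. Theorem \ref{limit} gives, under weaker hypotheses, all of \cite[Theorem 2.6]{CCYZ} except the assertion that the Navier--Stokes limit itself satisfies {\rm(iv)}. We do not prove that assertion. Its verification is called direct in \cite{CCYZ}, but no argument is given, and the viscous production $\ve\rho^\alpha u_x(\eta_m^\psi)_x$ has no sign for general convex $\psi$; cf.\ \cite{CP10}. Our proof of Theorem \ref{main} does not depend on it.
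\end{remark}

\section{Weak Entropies as Averages}\label{s3}

We use $k\in(0,\infty)$ as the independent variable in place of $\rho$, and set
\[
w=1+|u|+k,\qquad c=\rho\sqrt{P'},\qquad \omega(k)=\sqrt c,\qquad V=\frac{\omega'(k)}{\omega(k)}=\frac{2P'+\rho P''}{4(P')^{3/2}} .
\]
By genuine nonlinearity, $\omega$ increases from $0$ to $\infty$. The power behavior of $P$ at $0$ and at $\infty$ gives $\rho|P''|+\rho^2|P'''|\le CP'$ and
\begin{equation}\label{asy}
P'\asymp e\asymp k^2,\qquad P\asymp\rho k^2,\qquad \int_0^kP\dd k\asymp\rho k^3,\qquad 0<V\le\frac Ck,\qquad |\omega''|\le\frac{C\omega}{k^2}.
\end{equation}
Here $\asymp$ means that the ratio lies between two positive constants. Also $\omega\asymp k^\beta$ for $k\le1$, and $\omega\asymp k^{\beta_2}$ for $k\ge1$, where $\beta_2=\frac{\gamma_2+1}{2(\gamma_2-1)}\ge\beta$.

Let $T_1,T_2,\dots$ be independent random variables, uniformly distributed on $(0,1)$. Define $k=k_0>k_1>\cdots$ by $\omega(k_j)=T_j\,\omega(k_{j-1})$, and put
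\[
X_k=(k_0-k_1)-(k_1-k_2)+(k_2-k_3)-\cdots .
\]
Almost surely $k_j\to0$, $|X_k|<k$, and $X_k$ is continuous in $k$. Given $\psi$, define functions of $(k,u)$ by
\begin{equation}\label{AB}
A=\E\,\psi(u+X_k),\qquad B=\E\,\psi(u-X_k),\qquad h=\frac{A+B}{2},\qquad g=c\,\frac{A-B}{2}.
\end{equation}

\begin{lemma}[\bf Averaging formula]\label{rep}
We have $\eta^\psi=\rho h$ and $q^\psi=\rho uh+g$. For smooth $\psi$,
\begin{gather}
(\partial_k-\partial_u)(\omega A)=\omega'B,\qquad (\partial_k+\partial_u)(\omega B)=\omega'A,\label{tel}\\
h_k=\tfrac12(A_u-B_u)=g_u/c,\qquad g_k=c\,h_u .\label{hg}
\end{gather}
Moreover, $X_k$ has a density, which is bounded away from zero on compact subsets of $(-k,k)$.
\end{lemma}

\begin{proof}
The variable $k_1$ has density $\omega'(l)/\omega(k)$ on $(0,k)$. Given $k_1=l$, the law of $X_k$ is that of $k-l-X_l$. Hence
\[
\omega A=\int_0^k\omega'(l)B(l,u+k-l)\dd l,\qquad \omega B=\int_0^k\omega'(l)A(l,u-k+l)\dd l .
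\]
Differentiation gives \eqref{tel}. The sum and the difference of these equations give \eqref{hg}.

In the mass coordinate $\xi$, the homogeneous Euler equations read $k_t+cu_\xi=0$, $u_t+ck_\xi=0$. So \eqref{hg} says that $h_t+g_\xi=0$ for smooth solutions, that is, $(\rho h,\rho uh+g)$ is an entropy pair. It takes the data in \eqref{wave}, because $(\rho h)_\rho=h+\sqrt{P'}h_k$. These data determine the pair: the Fourier transforms in $u$ of two such entropies solve the same linear ODE in $\rho$, and their Wronskian is constant and vanishes at $\rho=0$.

Finally, condition on $k_2,k_3,\dots$. Then $k_1$ has a density proportional to $V$ on $(k_2,k)$, and $X_k+2k_1$ is a constant in $(k,k+2k_2)$. So $X_k$ has a conditional density. On the event $\delta\le k_2\le2\delta$, this density has a uniform positive lower bound on $(-k+4\delta,k-4\delta)$. The event has positive probability for all small $\delta>0$.
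\end{proof}

\begin{lemma}\label{prop}
Let $\psi$ be smooth with $\psi''$ bounded.
\begin{enumerate}
\item[\rm(a)] The functions $\psi=1,s,\frac12s^2$ generate $\eta^\psi=\rho,m,\eta^*$, and $\E X_k=P/c$.
\item[\rm(b)] $|h|\le C_\psi w^2$, $\ |h_u|+|h_k|\le C_\psi w$, and $\ |h_{uu}|,|h_{uk}|\le\|\psi''\|_\infty$. Also
\begin{equation}\label{cancel}
|g-Ph_u|\le C\|\psi''\|_\infty\,\rho k^3 .
\end{equation}
\item[\rm(c)] In the variables $(\rho,m)$, $\nabla\eta^\psi=(h+\sqrt{P'}h_k-uh_u,\ h_u)$, and
\begin{equation}\label{hess}
\nabla^2\eta^\psi(U_x,U_x)=\frac\rho2\Big(A_{uu}(u_x+k_x)^2+B_{uu}(u_x-k_x)^2\Big).
\end{equation}
\item[\rm(d)] For $\psi(s)=s\sqrt{1+s^2}$, we have $q^\psi\ge C^{-1}\rho(|u|+k)^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\psi=s$ we have $h=u$ and $g_k=c$, so $c\,\E X_k=g=P$. For $\psi=\frac12s^2$ we then have $h_k=\E X_k=e_k$.

(b) The first bounds follow from \eqref{AB}, \eqref{hg}, and $|X_k|<k$. Taylor's formula and (a) give $g=P\psi'(u)+O(ck^2\|\psi''\|_\infty)$ and $h_u=\psi'(u)+O(k\|\psi''\|_\infty)$, which yield \eqref{cancel}.

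(c) The chain rule gives the gradient. With \eqref{wave}, it shows that the quadratic form equals $\rho\big(h_{uu}(u_x^2+k_x^2)+2h_{uk}u_xk_x\big)$. Now use \eqref{hg}.

(d) Since $\psi'(s)\ge|s|$, we have $h_u\ge\frac12\E(|u+X_k|+|u-X_k|)\ge\max\{|u|,P/c\}$. As $h$ is odd in $u$, this gives $uh\ge\frac12|u|^3$. By \eqref{hg}, it also gives $g\ge\int_0^kP\dd k$.
\end{proof}

\section{Uniform Estimates of Approximate Solutions}\label{s4}

\subsection{Approximating sequences}
We consider sequences $U^n$, and omit the index when possible. They are driven by the forces
\begin{equation}\label{Fn}
F^n=\zeta\big(\lambda u-W_n'*\rho+\varpi*(\zeta m)-u\,\varpi*(\zeta\rho)\big),
\end{equation}
where either $\zeta=1$ and $W_n=W$, or
\begin{equation}\label{cut}
\zeta=\min\{1,(n-|u|-k)_+\},\qquad W_n'=\max\{-\sqrt n,\min\{W',\sqrt n\}\},\quad W_n(0)=0 .
\end{equation}
In both cases $-\frac12\le W_n\le W$, and $W_n''\le1$ as a measure. Let $\cE_n$ be the energy with potential $W_n$. Since $\varpi$ is even,
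\begin{equation}\label{sign}
\begin{aligned}
\int m\,(F^n+\zeta W_n'*\rho)\dd x
&=\lambda\int\zeta\rho u^2\dd x\\
&\quad-\frac12\iint\varpi(x-y)(\zeta\rho)(x)(\zeta\rho)(y)|u(x)-u(y)|^2\dd x\dd y\le0 .
\end{aligned}
\end{equation}

\begin{definition}\label{app}
Let each $(\rho^n,u^n)$ be bounded on bounded time intervals. We call $U^n$ an approximating sequence if the following hold for every $T>0$ and all large $n$, with constants independent of $n$.
\begin{enumerate}
\item[\rm(A1)] $U^n(0)\to U_0$ in $L^1_{\rm loc}$. For each $t$, $\int\rho^n(t)\dd x\to M$ and $\limsup_n\cE_n[U^n(t)]\le\cE_0$.
\item[\rm(A2)] $\sup_{t\le T}\int\rho(x^2+w^2)\dd x\le C$.
\item[\rm(A3)] $\int_0^T\!\int\rho P\dd x\dd t\le C$.
\item[\rm(A4)] For each smooth $\psi$ with $\psi''$ bounded, there are a function $R$ and a measure $\mu$ such that
\begin{equation}\label{bal}
\Big[\int\eta^\psi\phi\dd x\Big]_0^T=\int_0^T\!\!\int\Big(\eta^\psi\phi_t+(q^\psi-R)\phi_x+\rho F^nh_u\phi\Big)\dd x\dd t-\int\phi\dd\mu
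\end{equation}
for all bounded Lipschitz $\phi$ on $[0,T]\times\R$. The total variation of $\mu$ is at most $C\|\psi''\|_\infty$. For each bounded interval $K$,
\[
\int_0^T\!\!\int_K|R|\dd x\dd t\le o(1)\Big(1+\int_0^T\!\!\int_K\rho w^3\dd x\dd t\Big)\qquad\text{as }n\to\infty .
\]
\end{enumerate}
\end{definition}

Since $|W_n'(x)|\le1+|x|$, condition (A2) alone controls the force:
\begin{equation}\label{force}
|F^n|\le C(|x|+w),\qquad \int\rho|F^n|^2\dd x\le C\qquad\text{for } t\le T .
\end{equation}

\begin{lemma}[\bf Higher integrability of the velocity]\label{cube}
For an approximating sequence and a bounded interval $K$, $\int_0^T\!\int_K\rho w^3\dd x\dd t\le C$ for large $n$.
\end{lemma}

\begin{proof}
In \eqref{bal}, take $\psi=s\sqrt{1+s^2}$ and $\phi=\int_{-\infty}^x\mathbf 1_K$. By (A2), \eqref{force}, and Lemma \ref{prop}(b), we get $\int_0^T\!\int_Kq^\psi\le C+\int_0^T\!\int_K|R|$. Apply Lemma \ref{prop}(d) and absorb the last term.
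\end{proof}

\subsection{The parabolic approximation}

\begin{lemma}\label{parab}
There is an approximating sequence for which $\mu\ge0$ whenever $\psi$ is convex.
\end{lemma}

\begin{proof}
We use the cut-offs \eqref{cut}, with $n$ large.

\step1 \emph{Local solutions.} Let $\Sigma=\{U:\rho\ge0,\ |m|+\rho k\le n\rho\}$. This set is compact, and it is convex because $(\rho k)_{\rho\rho}=c_\rho/\rho>0$. Let $\Pi$ be the nearest-point projection onto $\Sigma$, and put $\zeta=0$ outside $\Sigma$. For $0<\ve\le1/n$, consider
\begin{equation}\label{heat}
U_t+\mathbf f(\Pi U)_x=\ve U_{xx}+(0,\rho F^n),\qquad U(0)=U_0\mathbf 1_{\{|x|\le n,\ U_0(x)\in\Sigma\}} .
\end{equation}
The maps $\mathbf f$ and $U\mapsto\zeta U$ have bounded gradients in the interior of $\Sigma$, and $\zeta U=0$ on $\partial\Sigma$. So $\mathbf f(\Pi U)$ and $\zeta U$ are Lipschitz on $\R^2$ and vanish at $0$. By \eqref{Fn}, both nonlinear terms $\mathbf f(\Pi U)$ and $\rho F^n$ are then Lipschitz on bounded subsets of
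\[
Y=L^2(\cosh x\dd x)\subset L^1((1+x^2)\dd x).
\]
Picard iteration in Duhamel's formula gives a local solution $U\in C_tY$. By the $L^2$ theory of the heat equation, $U_x\in L^2_tY$, and $U_t,U_{xx}\in L^2_tL^2_x$ away from $t=0$.

\step2 \emph{Invariant region.} We claim that $(U-\Pi U)\cdot\mathbf f(\Pi U)_x=0$ a.e. Where $U\notin\Sigma$, the point $\Pi U$ lies on $\partial\Sigma$, which consists of two corners and two arcs $k\pm u=n$. On the set where $\Pi U$ is a corner, $\mathbf f(\Pi U)_x=0$ a.e. On an arc, $(\Pi U)_x$ is tangent to the arc. The tangent is an eigenvector of $\nabla\mathbf f$, since $k\pm u$ are Riemann invariants. So $\mathbf f(\Pi U)_x$ is tangent as well, while $U-\Pi U$ is normal. This proves the claim.

The source vanishes where $U\notin\Sigma$, and $\Pi$ is $1$-Lipschitz. Hence
\[
\frac{\rm d}{{\rm d}t}\int\frac12|U-\Pi U|^2\dd x=-\ve\int(U-\Pi U)_x\cdot U_x\dd x\le0 ,
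\]
and $U$ stays in $\Sigma$. Mass is conserved, so $|\mathbf f(U)|+|\rho F^n|\le C_n|U|$ and the solution is global.

Now $\rho\ge0$ solves $\rho_t+(u\rho)_x=\ve\rho_{xx}$ with $u$ bounded and measurable. By the strong maximum principle, a consequence of the Harnack inequality of \cite{AS}, such a solution can vanish at a point only if it vanishes identically at all earlier times. The mass is positive, so $\rho>0$ for $t>0$.

\step3 \emph{Entropy and energy.} For $t>0$, the chain rule gives
\[
\eta^\psi_t+(q^\psi-R)_x=\rho F^nh_u-\mu,\qquad R=\ve\nabla\eta^\psi\cdot U_x,\qquad \mu=\ve\nabla^2\eta^\psi(U_x,U_x).
\]
By Lemma \ref{prop}, $|R|\le C_\psi n^2\ve|U_x|$, and $\mu\ge0$ for convex $\psi$. Also $|\mu|\le\|\psi''\|_\infty D$, where $D=\ve\rho(u_x^2+k_x^2)$ is the value of $\mu$ for $\psi=\frac12s^2$. We have $\eta^\psi\in C_tL^1$, and $q^\psi$, $R$, $\rho F^nh_u$ are integrable on $[0,T]\times\R$. Letting a test function increase to $1$ shows that $D$ is integrable there too, and \eqref{bal} follows.

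By \eqref{sign} and $W_n''\le1$,
\begin{align*}
\frac{{\rm d}\cE_n}{{\rm d}t}+\int D\dd x&=\int m\,(F^n+W_n'*\rho)\dd x+\ve\int\rho\,W_n''*\rho\dd x\\
&\le\sqrt n\,M\int(1-\zeta)|m|\dd x+\ve M^2 .
\end{align*}
Where $\zeta\ne1$ we have $|u|+k\ge n/2$, so $(1-\zeta)|m|\le C\eta^*/n$. Since $\int\eta^*\dd x\le\cE_n+\frac14M^2$, the right side is at most $Cn^{-1/2}(\cE_n+M^2)$. Thus
\begin{equation}\label{energy}
\cE_n[U(t)]+M^2+\int_0^t\!\!\int D\dd x\dd s\le\big(\cE_n[U(0)]+M^2\big)e^{Ct/\sqrt n}.
\end{equation}
By dominated convergence, $\cE_n[U(0)]\to\cE_0$. This gives (A1) and the bound on $\mu$. Together with $\frac{\rm d}{{\rm d}t}\int x^2\rho=2\int xm+2\ve\int\rho$ and Gr\"onwall's inequality, it gives (A2).

\step4 \emph{Choice of $\ve$.} For fixed $n$, \eqref{energy} gives $I:=\ve\int_0^n\!\int\rho^2|u_x|\le C_n\sqrt\ve$. Multiplying the first equation of \eqref{heat} by $\ve\rho$ gives $\ve^2\int_0^n\!\int\rho_x^2\le C_n\ve+\frac12I$. Since $m_x=u\rho_x+\rho u_x$, we can choose $\ve=\ve(n)$ so small that
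\[
I+n^2\|\ve U_x\|_{L^2((0,n)\times\R)}\le1/n .
\]
Then $R\to0$ in $L^2((0,T)\times\R)$, which completes (A4). Finally, $\xi=\int_{-\infty}^x\rho\in[0,M]$ satisfies $\xi_t=\ve\rho_x-m$. Therefore
\[
\frac{\rm d}{{\rm d}t}\int\xi m\dd x=\int\big(\rho P-\ve\rho^2u_x+\xi\rho F^n\big)\dd x ,
\]
and (A3) follows from (A2) and \eqref{force}.
\end{proof}

\subsection{The Navier--Stokes approximation}\label{sNS}

\begin{lemma}\label{NSapp}
Along any sequence $\ve\to0$, the solutions in Theorem \ref{limit} form an approximating sequence with $\zeta=1$ and $W_n=W$.
\end{lemma}

\begin{proof}
In the mass coordinate $\xi\in[0,M]$, with $a=\ve\rho^{1+\alpha}$, system \eqref{NS} becomes
\[
x_t=u,\qquad k_t+cu_\xi=0,\qquad u_t+(P-au_\xi)_\xi=F,\qquad P=au_\xi\ \text{ at }\xi=0,M .
\]

\step1 Multiply the momentum equation by $u$. The time derivative of the interaction energy $\frac12\iint W(x(\xi)-x(\xi'))\dd\xi\dd\xi'$ is $\int u\,W'*\rho\dd\xi$. So \eqref{sign} gives $\frac{\rm d}{{\rm d}t}\cE+\int au_\xi^2\dd\xi\le0$. With $x_t=u$, this yields (A1) and (A2).

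\step2 At both ends the density solves $\rho_t=-\rho^{1-\alpha}P/\ve$, with the same initial value. The two boundary densities therefore coincide, decrease, and are bounded uniformly in $\ve$. If $P_b$ is the boundary pressure and $\ell=b^+-b^-$, then
\[
\int_0^tP_b\,\ell'\dd s=\big[P_b\,\ell\big]_0^t-\int_0^tP_b'\,\ell\dd s\ge-2b_\ve P_b(0)\ge-C .
\]
The effective velocity $v=u+\frac\ve\alpha(\rho^\alpha)_\xi$ satisfies $v_t+P_\xi=F$, and $v(0)$ is bounded in $L^2(0,M)$ by hypothesis. Multiplying this equation by $v$ and by $\xi$, we find
\begin{gather*}
\frac{\rm d}{{\rm d}t}\int\Big(\frac{v^2}2+e\Big)\dd\xi+\int ak_\xi^2\dd\xi+P_b\,\ell'=\int vF\dd\xi,\\
\int P\dd\xi=\frac{\rm d}{{\rm d}t}\int\xi v\dd\xi+MP_b-\int\xi F\dd\xi .
\end{gather*}
By \eqref{force} and Gr\"onwall's inequality, the first identity bounds $\int v^2\dd\xi$ and $\int_0^T\!\int ak_\xi^2\dd\xi\dd t$. The second then gives (A3).

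\step3 By \eqref{hg},
\[
h_t+(g-au_\xi h_u)_\xi=h_uF-au_\xi(h_{uu}u_\xi+h_{uk}k_\xi).
\]
Multiply by $\phi(t,x(t,\xi))$ and integrate. This gives \eqref{bal} with $R=\ve\rho^\alpha u_xh_u$. The measure $\mu$ consists of the last term above and of the boundary terms $\pm(g-Ph_u)\dd t$ on $x=b^\pm(t)$. By Steps 1--2 and Lemma \ref{prop}(b), its total variation is at most $C\|\psi''\|_\infty$. Note that \eqref{cancel} does not involve the boundary velocity. Finally, $\rho^\alpha w^2\le(\rho w^3)^\alpha\le1+\rho w^3$, so
\[
\int_0^T\!\!\int_K|R|\le C\Big(\ve\int_0^T\!\!\int\rho^\alpha u_x^2\Big)^{1/2}\Big(\ve\int_0^T\!\!\int_K\rho^\alpha w^2\Big)^{1/2}\le C\sqrt\ve\,\Big(1+\int_0^T\!\!\int_K\rho w^3\Big).\qedhere
\]
\end{proof}

\section{Reduction of the Young Measures}\label{s5}

\begin{theorem}\label{dirac}
Let $\nu$ be a probability measure on $\{\rho>0\}\cup\{(0,0)\}$, and let $\av\cdot$ denote integration against $\nu$. Suppose that $\av{\rho P+\rho u^2}<\infty$ and that
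\begin{equation}\label{tartar}
\av{\eta\tilde q-\tilde\eta q}=\av\eta\av{\tilde q}-\av{\tilde\eta}\av q
\end{equation}
for any two entropy pairs generated by functions in $C_c^\infty(\R)$. Then $\nu$ is a Dirac mass.
\end{theorem}

Let $\mathcal S={\rm supp}\,\nu\cap\{\rho>0\}$. We may assume that $\mathcal S$ is not empty. For $\rho>0$, put $I(U)=(u-k,u+k)$. Fix an even function $\varphi\in C_c^\infty(-1,1)$ with $\varphi\ge0$, $\int\varphi=1$, and $\varphi\ge\frac12$ on $[-\frac12,\frac12]$.

\subsection{Entropies generated at a small scale}
Here and in \S\ref{s52} we assume $\gamma_1<3$, that is, $\beta>1$. Let $N=\lceil\beta\rceil+2$ and $\varphi^{(-1)}(s)=\int_{-\infty}^s\varphi$. For $0<r\le1$ and $-1\le j\le N+1$, define
\[
\psi_j(s)=r^{-\beta}\varphi^{(j)}(s/r),\qquad f_j=\omega h^{\psi_j},\qquad b_j=\omega B^{\psi_j},
\]
so that $r\partial_uf_j=f_{j+1}$. For $j\ge0$, the function $f_j$ has parity $(-1)^j$ in $u$, and $f_j$, $b_j$ vanish for $|u|\ge k+r$. Put
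\[
d=2+\frac{k-|u|}{r},\qquad L=L(k)=\sup_{0<l\le k}\frac{\omega(l)}{l^\beta},\qquad p_j=\max\Big\{\beta-1-j,-\frac32\Big\}.
\]
Note that $p_j=-\frac32$ for $j\ge N-1$. The next lemma says that each derivative gains a factor $1/d$, so that $f_N$ concentrates at $u=\pm k$.

\begin{lemma}\label{front}
For $|u|\le k+r$, with $C$ independent of $r$, $k$, and $u$:
\begin{enumerate}
\item[\rm(a)] $|f_j|\le CL\,d^{p_j}$ for $0\le j\le N+1$.
\item[\rm(b)] If $u\le0$, then $|b_0|\le CL\frac rk\,d^\beta$, and $|b_j-rVf_{j-1}|\le CL\frac rk\frac r{k+r}$ for $j=N,N+1$.
\item[\rm(c)] If $k\ge r$, then $\int_{|u\pm k|\le r}f_N^2\dd u\ge r/C$ for each sign.
\end{enumerate}
\end{lemma}

\begin{proof}
Rescale $(k,u)$ by $r$, and replace $\omega$ by $r^{-\beta}\omega(r\,\cdot)$. This preserves \eqref{tel}, the last two bounds in \eqref{asy}, the bound $\omega(l)\le Ll^\beta$ for $l\le k$, and the bound $\omega(\frac14)\ge1/C$. We use nothing else about $\omega$, so we may take $r=1$.

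Let $y=k+u$ and $z=k-u$. By \eqref{hg}, $(\partial_k^2-\partial_u^2)f_j=(\omega''/\omega)f_j$. Hence
\begin{equation}\label{yz}
|\partial_y\partial_zf_j|\le C(y+z)^{-2}|f_j| .
\end{equation}
All $f_j$ vanish for $y\le-1$. For $z\le-1$ we have $f_{-1}=\omega$, and $f_j=0$ if $j\ge0$. In particular,
\begin{equation}\label{dz}
|\partial_zf_j(y,z)|\le Cz^{-2}\int_{-1}^y|f_j(y',z)|\dd y'\qquad\text{for } y\ge-1,\ z\ge2 .
\end{equation}
Each estimate below uses only points with smaller $k$. We may thus work in a strip $0<k\le k_*$, with $L=L(k_*)$.

\step1 Fix $y_0\ge2$, and let $H(z)=\sup_{y\le y_0}|f_j(y,z)|$, the supremum being taken within the strip. For $z\le y_0$ we have $k\le y_0$, so \eqref{AB} gives $H(z)\le CLy_0^\beta$. For $z\ge y_0$, \eqref{dz} gives
\[
H(z)\le H(y_0)+C\int_{y_0}^zy_0\,s^{-2}H(s)\dd s .
\]
Since $\int_{y_0}^\infty y_0s^{-2}\dd s=1$, Gr\"onwall's inequality gives $H\le CLy_0^\beta$. Therefore
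\begin{equation}\label{base}
|f_j|\le CL(y+2)^\beta\qquad\text{for } y\ge-1,\ -1\le j\le N+1 .
\end{equation}

\step2 We prove (a) by induction on $j$. By parity and \eqref{base}, we may assume $2\le y\le z$, so that $d=y+2$. Let $p=p_j+1\ge-\frac12$. At any point $(y',z')$ with $y',z'\ge-1$, the function $|f_{j-1}|$ is at most $CL(2+y')^p$ if $j=0$, by \eqref{base}. It is at most $CL(2+\min\{y',z'\})^p$ if $j\ge1$, by induction. In both cases \eqref{dz} gives $|\partial_zf_{j-1}|\le CLy^{p-1}$, and \eqref{yz} gives
\[
|\partial_yf_{j-1}(y,z)|\le|\partial_yf_{j-1}(y,-1)|+C\int_{-1}^z\frac{|f_{j-1}(y,z')|}{(y+z')^2}\dd z'\le CLy^{p-1}.
\]
Here we split the integral at $z'=y$. The boundary term is $\frac12\omega'(\frac{y-1}2)\le CLy^{\beta-1}$ if $j=0$, and zero otherwise. Since $f_j=(\partial_y-\partial_z)f_{j-1}$, (a) follows.

\step3 For $k\le2$, (b) holds because $|b_j|+|f_j|\le CL$. For $k\ge2$ and $u\le0$, we have $z\ge k$ and $d=y+2\le2k$. The identity $B_u=h_u-h_k$ reads $b_j=Vf_{j-1}-2\partial_zf_{j-1}$. So (b) follows from \eqref{dz}, using \eqref{base} for $j=0$ and (a) for $j=N,N+1$.

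\step4 For $\psi=\varphi\ge0$, \eqref{tel} shows that $\omega A$ is nondecreasing along the line $u=-k$. At $k=\frac14$ on this line, $A\ge\frac12$. Hence $f_0(k,-k)\ge\frac14\omega(\frac14)\ge1/C$ for $k\ge1$. Since $f_0$ vanishes for $u\le-k-1$, Taylor's formula gives $f_0(k,-k)\le\int_{-k-1}^{-k}|f_N|\dd u$. The Cauchy--Schwarz inequality and parity give (c).
\end{proof}

\subsection{Proof of Theorem \ref{dirac} for $\gamma_1<3$}\label{s52}
Let $(\eta_j,q_j)$ be the pair generated by $\psi_j$, $j\ge0$. Since $g=c(h-B)$,
\[
\eta_j=\frac\rho\omega f_j,\qquad \Omega_{ij}:=\eta_iq_j-\eta_jq_i=\rho(b_if_j-b_jf_i).
\]
The functions $h^{\psi_j}$ and $g^{\psi_j}$ have opposite parities in $u$, so $\Omega_{ij}$ has parity $(-1)^{i+j+1}$.

\step1 \emph{Size estimates.} Let $\delta=\min\{\frac12,\beta-1\}>0$ and $\Lambda=L(1+k)^\beta\le C(1+\omega)$. Since $\gamma_1<3$, the quantities $\rho/k$ and $\rho/\omega\asymp(\rho/k)^{1/2}$ are bounded for $k\le1$. Consequently
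\[
\frac\rho\omega\Lambda+\frac\rho k\Lambda^2\le C(1+\rho^2).
\]
We write $\Gamma$ for any constant multiple of $1+\rho^2$; it is $\nu$-integrable. As $1\le d\le2(k+r)/r$, we have $Ld^p\le C\Lambda r^{-p}$ for $0\le p\le\beta$. For $j=N,N+1$ and $u\le0$, Lemma \ref{front} gives $|b_j|\le CL\frac rkd^{-1}$, and hence $|\Omega_{0j}|\le C\rho L^2\frac rkd^{\beta-3/2}$. Using parity and Lemma \ref{front}(a), we obtain for all $u$ and $j=N,N+1$:
\begin{equation}\label{size}
|\eta_0|\le\Gamma r^{1-\beta},\qquad |\eta_1|\le\Gamma r^{1-\beta+\delta},\qquad \int|\eta_j|\dd u\le\Gamma r,\qquad |\Omega_{0j}|\le\Gamma r^{2-\beta+\delta}.
\end{equation}
In $\Omega_{N,N+1}$, replace $b_j$ by $rVf_{j-1}$. Since $f_{N-1}f_{N+1}-f_N^2=r\partial_u(f_{N-1}f_N)-2f_N^2$, we get
\begin{equation}\label{split}
\Omega_{N,N+1}=-2r\rho Vf_N^2+r\partial_u\Theta+Z,\qquad \Theta=r\rho Vf_{N-1}f_N .
\end{equation}
The remainder $Z$ is even in $u$. By Lemma \ref{front}(a)--(b),
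\begin{equation}\label{rem}
\int|\Theta|\dd u\le\Gamma r^2,\qquad \int|Z|\dd u\le\Gamma r^2\frac r{k+r}.
\end{equation}

\step2 \emph{The three-entropy identity.} For a function $G(k,u)$, write $\av G_s=\int G(k,u-s)\dd\nu$. Apply \eqref{tartar} to each two of the translates $\psi_j(\cdot-s)$, $j=0,N,N+1$, and eliminate the averaged fluxes. This gives
\[
\av{\eta_0}_s\av{\Omega_{N,N+1}}_s=\av{\eta_N}_s\av{\Omega_{0,N+1}}_s-\av{\eta_{N+1}}_s\av{\Omega_{0N}}_s .
\]
Integrate over $s\in\R$. By \eqref{size}, the right side contributes $O(r^{3-\beta+\delta})$. On the left side, insert \eqref{split}. After an integration by parts, the term with $\Theta$ equals $-\int\av{\eta_1}_s\av\Theta_s\dd s=O(r^{3-\beta+\delta})$. The term with $Z$ is $o(r^{3-\beta})$, by \eqref{rem} and dominated convergence. Dividing by $r^{3-\beta}$, we conclude that
\begin{equation}\label{zero}
\iint\bigg(\int_\R r^{\beta-1}\eta_0(k',u'-s)\;\frac{\rho V}{r}f_N(k,u-s)^2\dd s\bigg)\dd\nu(U)\dd\nu(U')\longrightarrow0\qquad\text{as }r\to0 .
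\end{equation}

\step3 \emph{Conclusion.} The integrand in \eqref{zero} is nonnegative, and
\[
r^{\beta-1}\eta_0(k',u'-s)\ge\frac{\rho'}{2r}\,\E\,\varphi\Big(\frac{u'-s+X_{k'}}r\Big).
\]
By Lemma \ref{rep}, this stays bounded away from zero as $r\to0$, locally uniformly for $s\in I(U')$. So, by Lemma \ref{front}(c), the inner integral in \eqref{zero} has a positive lower limit whenever an endpoint of $I(U)$ lies in $I(U')$. The set of such pairs $(U,U')$ is open, and by Fatou's lemma it is $\nu\otimes\nu$-null. It therefore does not meet $\mathcal S\times\mathcal S$. Thus distinct points of $\mathcal S$ have disjoint intervals.

Fix $U\in\mathcal S$. It is isolated in the support, so $\tau=\nu(\{U\})>0$. Pairs generated by functions in $C_c^\infty(I(U))$ vanish on the rest of the support. For them, \eqref{tartar} reads $(\tau-\tau^2)(\eta\tilde q-\tilde\eta q)(U)=0$. Let the two generating functions tend boundedly to $1$ and $s$ on $I(U)$. Then $(\tau-\tau^2)\rho P=0$, so $\tau=1$. \qed

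\subsection{Proof of Theorem \ref{dirac} for $\gamma\ge3$}
Now \eqref{kernel} holds with $\theta\ge1$. Let $\mathcal O=\bigcup_{U\in\mathcal S}I(U)$. The integrable function $\av{\chi(s)}$ vanishes outside the open set $\mathcal O$ and is locally bounded away from zero in it. Put
\[
G(s)=\frac{1-\theta}{\theta}\,\frac{\av{u\chi(s)}}{\av{\chi(s)}}\in L^1_{\rm loc}(\mathcal O).
\]
By \eqref{kernel} and \eqref{tartar}, for a.e. $s,s'\in\mathcal O$,
\begin{equation}\label{cov}
\frac{G(s')-G(s)}{s'-s}=\frac{\av{\chi(s)\chi(s')}}{\av{\chi(s)}\av{\chi(s')}}-1 .
\end{equation}
The right side is locally integrable, since $\av{\rho^2}<\infty$. It is the covariance of $\chi/\av\chi$, and hence a positive semidefinite kernel. With $\varphi_r=r^{-1}\varphi(\cdot/r)$ and $0\le\phi\in C_c^\infty(\mathcal O)$, it follows that
\[
0\le\iiint\phi(y)\varphi_r(s)\varphi_r(s')\frac{G(y+s')-G(y+s)}{s'-s}\dd s\dd s'\dd y\longrightarrow-\int G\phi'\dd y\qquad\text{as }r\to0 .
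\]
So $G$ is nondecreasing on each component of $\mathcal O$. If $s$ and $s'$ lie in different components, the right side of \eqref{cov} equals $-1$, which contradicts this monotonicity. Hence $\mathcal O$ is an interval.

Since $\int\chi\dd s=\rho$ and $\int s\chi\dd s=m$,
\[
\iint(s'-s)(G(s')-G(s))\av{\chi(s)}\av{\chi(s')}\dd s\dd s'=2\,\frac{1-\theta}\theta\big(\av\rho\av{\rho u^2}-\av{\rho u}^2\big)\le0 .
\]
The integrand is nonnegative, so $G$ is constant. Then $\av{\chi(s)\chi(s')}=\av{\chi(s)}\av{\chi(s')}$ a.e. Integrating against $1$ and $ss'$ shows that $\rho$ and $m$ have zero variance. \qed

\section{Proof of Theorems \ref{main} and \ref{limit}}\label{s6}

We use the following div--curl lemma, in which $W^{-1,1}$ denotes the dual of $W_0^{1,\infty}$.

\begin{theorem}[Conti--Dolzmann--M\"uller \cite{CDM}]\label{divcurl}
Let $Q\subset\R^2$ be a bounded rectangle, and let $v_n\rightharpoonup v$ and $\tilde v_n\rightharpoonup\tilde v$ in $L^2(Q;\R^2)$. Suppose that ${\rm div}\,v_n$ and ${\rm curl}\,\tilde v_n$ are precompact in $W^{-1,1}(Q)$, and that $v_n\cdot\tilde v_n$ is equi-integrable. Then $v_n\cdot\tilde v_n\rightharpoonup v\cdot\tilde v$ in $L^1(Q)$.
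\end{theorem}

Let $U^n$ be the approximating sequence of Lemma \ref{parab} or of Lemma \ref{NSapp}. We pass to subsequences without relabeling.

\step1 \emph{Strong convergence.} By (A2)--(A3), $U^n$ generates a Young measure $\nu_{t,x}$, and $\av{\rho P+m^2/\rho}<\infty$ a.e. by lower semicontinuity. Here $m^2/\rho=\infty$ if $\rho=0\ne m$, so $\nu_{t,x}$ is carried by $\{\rho>0\}\cup\{(0,0)\}$.

Consider two pairs generated by functions in $C_c^\infty(\R)$. They vanish unless $|u|\le k+C$. So Lemma \ref{rep} gives
\[
|\eta|+|q|\le C\rho(1+k),\qquad |\eta\tilde q-\tilde\eta q|\le C\rho c ,
\]
where $C$ depends only on the supports and the sup norms of the generating functions. Now $\rho^2(1+k)^2\le C(1+\rho P)$, and $c/P\to0$ as $\rho\to\infty$. By (A3), the pairs are bounded in $L^2(Q)$ and $\eta\tilde q-\tilde\eta q$ is equi-integrable.

By (A4) and Lemma \ref{cube}, $\eta_t+q_x$ is the sum of a bounded sequence of measures and of $R_x$, where $R\to0$ in $L^1(Q)$. It is therefore precompact in $W^{-1,1}(Q)$. Theorem \ref{divcurl}, applied to $(\eta,q)$ and $(\tilde q,-\tilde\eta)$, gives \eqref{tartar} for a.e. $(t,x)$. By density, the exceptional set can be chosen independent of the generating functions.

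By Theorem \ref{dirac}, almost every $\nu_{t,x}$ is a Dirac mass. So $U^n\to U$ a.e., and $m=0$ where $\rho=0$. Convergence in $L^{q_1}_{\rm loc}\times L^{q_2}_{\rm loc}$ follows from (A3), Lemma \ref{cube}, and the inequality $|m|^{3(\gamma_2+1)/(\gamma_2+3)}\le\rho|u|^3+\rho^{\gamma_2+1}$.

\step2 \emph{Mass, energy, and forces.} By (A2), $\int_{|x|>l}\big((1+|x|)\rho^n+|m^n|\big)\dd x\le C/l$ for $l\ge1$. Hence $(1+|x|)\rho^n$, $m^n$, and $\zeta U^n$ converge to $(1+|x|)\rho$, $m$, and $U$ in $L^1((0,T)\times\R)$. We may assume that they converge in $L^1(\R)$ for a.e. $t$. This gives (i). It also shows that the convolutions in \eqref{Fn} converge, so $F^n\to F$ a.e. on $\{\rho>0\}$.

Since $W_n+\frac12\ge0$, Fatou's lemma and (A1) give (ii). In particular, $m/\sqrt\rho\in L^\infty(\R_+;L^2)$. In the same way, $\rho w^3\in L^1_{\rm loc}$.

\step3 \emph{The equations.} By Lemma \ref{cube} and H\"older's inequality,
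\[
\iint_E\rho^n(w^n)^2\dd x\dd t\le C\Big(\iint_E\rho^n\dd x\dd t\Big)^{1/3}\qquad\text{for measurable }E\subset[0,T]\times K .
\]
So $\rho^n(w^n)^2$ is locally equi-integrable and tends to zero in $L^1_{\rm loc}$ on $\{\rho=0\}$.

Let $\psi''\in C_c^\infty(\R)$, so that $\psi$ is Lipschitz. By \eqref{AB} and \eqref{force}, the quantities $\eta^\psi$, $q^\psi$, and $\rho F^nh_u$, evaluated at $U^n$, are locally bounded by $C\rho^n(w^n)^2$. They converge a.e. on $\{\rho>0\}$, and hence in $L^1([0,T]\times K)$. Also $R\to0$ in $L^1([0,T]\times K)$. For $\psi=1$ and $\psi=s$ we have $\mu=0$, and the limit of \eqref{bal} is (iii). This proves Theorem \ref{limit}.

\step4 \emph{The entropy inequalities.} For the sequence of Lemma \ref{parab}, $\mu\ge0$ when $\psi$ is convex. So the limit of \eqref{bal} gives (iv) for every convex $\psi$ with $\psi''\in C_c^\infty(\R)$.

Let $\psi$ be any convex function with $|\psi|\le C(1+s^2)$. Replace it by tangent lines outside $[-j,j]$, and mollify at scale $1/j$. The resulting convex functions converge to $\psi$ locally uniformly. Their derivatives converge to $\psi'$ a.e. and are bounded by $C(1+|s|)$. Since $X_k$ has a density, the corresponding $\eta$, $q$, and $\rho Fh_u$ converge pointwise. They are locally dominated by $C\rho w^3\in L^1_{\rm loc}$. Hence (iv) holds for $\psi$, and Theorem \ref{main} is proved. \qed

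\end{document}
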